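\documentclass[letterpaper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage{theorem,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\theoremstyle{change}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathbb O}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\OF}{\mathfrak o}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\Supp}{{\rm Supp}}
\newcommand{\cInd}{\text{\rm c-Ind}}
\newcommand{\bs}{\backslash}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newenvironment{proof}{\vspace{1ex}\noindent\emph{Proof.}\hspace{0.5em}}{\hspace*{\fill}\rule{1ex}{1ex}\vspace{2ex}}
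\newtheorem{lemma}{Lemma.}[section]
\newtheorem{theorem}[lemma]{Theorem.}
\newtheorem{corollary}[lemma]{Corollary.}
\newtheorem{proposition}[lemma]{Proposition.}
\newtheorem{remark}[lemma]{Remark.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large Hecke-Finite Automorphic Functions\\[0.5ex] on Nilpotent Extensions of Curves}

\vspace{3ex}
\begin{minipage}{75ex}
\small\textbf{Abstract.} Let $\mathcal C$ be a smooth proper curve over $\OF/\varpi^n$, where $\OF$ is the ring of integers of a non-archimedean local field, and let $G$ be a split simple group. Braverman and Kazhdan conjectured that the Hecke-finite functions on $G$-bundles over $\mathcal C$ form a finite-dimensional space. We disprove this for every $G$ not of type $A$ or $C$ and every $n\geq2$, and we prove it for $\PGL(2)$ and every $n$.
\end{minipage}
\end{center}

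\section{Introduction}

The subject of this paper is a finiteness problem for automorphic forms on non-reduced curves. It comes from the theory of Hecke operators on moduli of bundles over a local field, where one studies a curve over the ring of integers $\OF$ through its reductions modulo $\varpi^n$. If $\mathcal C$ is such a reduction, with ring of rational functions $F$, adeles $\A$ and integral adeles $\OO$, then the $G$-bundles on $\mathcal C$ are described by
$$G(F)\bs G(\A)/G(\OO).$$
A finitely supported function on this set is called Hecke-finite if its translates under the Hecke algebra span a finite-dimensional space. For $n=1$ these are the unramified cusp forms over a function field, and they form a finite-dimensional space by a theorem of Harder \cite{Ha}. Braverman and Kazhdan \cite{BK} conjectured that the space of Hecke-finite functions is finite-dimensional for all $n$. Braverman, Kazhdan and Polishchuk \cite{BKP} defined cuspidal functions in this setting and proved finite-dimensionality for $n=2$ and bundles of rank two with fixed determinant. Wong \cite{Wo} recently proved the conjecture for $n=2$ and $G=\PGL(3)$. We know of no earlier case with $n\geq3$.

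We show that the conjecture is false. If $G$ is not of type $A$ or $C$, then for every $n\geq2$ the functions that are both Hecke-finite and cuspidal form an infinite-dimensional space. This holds in every characteristic, equal or mixed, provided only that $q^{\mathsf g}$ exceeds the number of roots of $G$. Here $q$ is the order of the residue field and $\mathsf g$ is the genus. In the other direction, we prove the conjecture for $\PGL(2)$ and all $n$ and $q$, with a sharp support bound that does not depend on $n$. A phenomenon absent for $n\leq 2$ appears here: when $n\geq3$, the cuspidal functions for $\PGL(2)$ can form an infinite-dimensional space, so they need not be Hecke-finite.

Our method is the one Cohen \cite{Co} used to count Klingen vectors in supercuspidal representations of ${\rm GSp}(4)$. He writes the fixed vectors of a compactly induced representation as a sum over double cosets, discards each coset whose stabilizer $R_g$ contains a unipotent subgroup having no invariants in the inducing representation, and counts what remains. We do this for representations of $G(\A)$ induced from Moy--Prasad subgroups \cite{MP}, with the function field of the curve in the role of the residue field. The inducing characters are analogues of the stable functionals of Reeder and Yu \cite{RY}, whose intertwining argument we adapt in Proposition \ref{embedding}. To construct them in all characteristics we use an idea of Fintzen and Romano \cite{FR}. The counterexamples arise because the parahoric subgroup attached to such a functional need not fix the hyperspecial vertex defining $G$. It can move that vertex in a flag variety of positive dimension, and the rational points of this variety give infinitely many admissible representations, all with unramified vectors.

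The paper is arranged as follows. Notation is fixed in section 2. In section 3 we bound the support of Hecke-finite functions for $\PGL(2)$; see Theorem \ref{rank one}. In section 4 we construct the induced representations, determine and count the double cosets that carry their fixed vectors, and carry out the invariant theory needed to show that the inducing data exist. The results are collected in Theorem \ref{main}.

\section{Setup}

Let $\OF$ be the ring of integers of a non-archimedean local field, with uniformizer $\varpi$ and residue field $\Fq$. Let $\mathcal C$ be a smooth proper curve over $\OF/\varpi^n$ whose special fiber $\bar{\mathcal C}$ is geometrically connected of genus $\mathsf g$. Write $F$ for the local ring of $\mathcal C$ at its generic point, $\cO_v$ for the completed local ring at a closed point $v$, and $F_v$ for the total ring of fractions of $\cO_v$. Put $\OO=\prod_v\cO_v$ and let $\A$ be the restricted product of the $F_v$.

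The letter $R$ will denote any of these rings, and a bar will denote reduction modulo $\varpi$. Thus $\bar F$ is the function field of $\bar{\mathcal C}$ and $\bar\A$ is its adele ring. Since curves are unobstructed, $\mathcal C$ lifts to a smooth formal curve over $\OF$. So $R=\tilde R/\varpi^n\tilde R$ for a $\varpi$-adically complete ring $\tilde R$ without $\varpi$-torsion, compatibly as $R$ varies. Points of smooth schemes lift from $R$ to $\tilde R$.

Let $\Omega$ be the space of rational differentials on $\bar{\mathcal C}$, and let $\psi$ be the character of $\Omega_{\bar\A}=\Omega\otimes_{\bar F}\bar\A$ obtained from the sum of residues and a nontrivial character of $\Fq$. For a finite-dimensional $\Fq$-space $V$, the pairing $\psi(\langle Y,\cdot\rangle)$ identifies $V^*\otimes\Omega_{\bar\A}$ with the dual of $V(\bar\A)$. The annihilator of $V(\bar F)$ is $V^*\otimes\Omega$. The annihilator of $V(\bar\OO)$ consists of the $Y$ without poles, which we call \emph{integral}.

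Let $G$ be a split simple group over $\Z$, of any isogeny type. Fix a split maximal torus $T$ and a Borel subgroup $B\supset T$. Write $\Phi$ for the set of roots, $\theta$ for the highest root, $x_\alpha$ for the root homomorphisms and $\g_\alpha\subset\g$ for the root spaces. Put $K=G(\OO)$. Let $\cS$ be the space of locally constant, compactly supported complex functions on $G(F)\bs G(\A)$, on which $G(\A)$ acts by right translation. The kernel of $G(R)\to G(\bar R)$ is an iterated extension of copies of $\g(\bar R)$, so the map $G(F)\bs G(\A)\to G(\bar F)\bs G(\bar\A)$ is proper and surjective.

A subspace of $\cS^K$ is a \emph{Hecke module} if it is stable under the operators
$$(T_xf)(g)=\int_Kf(gkx)\,dk,\qquad x\in G(\A).$$
The space $\cS^K_{\rm fin}$ of \emph{Hecke-finite} functions is the sum of all finite-dimensional Hecke modules. A function $f\in\cS$ is \emph{cuspidal} if $\int_{U(F)\bs U(\A)}f(ug)\,du=0$ for all $g$, whenever $U$ is the unipotent radical of a proper standard parabolic subgroup. These functions form a subrepresentation $\cS_{\rm cusp}$.

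\section{Hecke-finite functions for \texorpdfstring{$G=\PGL(2)$}{G=PGL(2)}}

We begin with the group for which the conjecture holds. Regard elements of $\cS$ as functions on $\GL(2,\A)$. Put $x(u)=\mat1u01$, and let $\cP(R)\subset\GL(2,R)$ consist of the matrices that are upper triangular modulo $\varpi$. Define
$$\hgt(g)=\log_q\frac{|\det\bar g|}{\|(0,1)\bar g\|^2},$$
where $\|\cdot\|$ is the product of the local maximum norms. If $\bar E$ is the bundle on $\bar{\mathcal C}$ given by $\bar g$, and $L\subset\bar E$ is the line subbundle generically spanned by the first basis vector, then $\hgt(g)=\deg L-\deg\bar E/L$. The \emph{instability} of $g$ is the maximum of $\hgt(\gamma g)$ over $\gamma\in\GL(2,F)$. We have $\GL(2,\A)=\cP(\A)\GL(2,\OO)$, and $\hgt(pg)=\hgt(p)+\hgt(g)$ for $p\in\cP(\A)$.

Let $W\neq0$ be a finite-dimensional Hecke module, and let $\mu$ be the largest instability occurring in the support of an element of $W$. Put $\Sigma=\{g\in\cP(\A):\hgt(g)=\mu\}$. Some element of $W$ is nonzero on $\Sigma$, and every element of $W$ vanishes where $\hgt>\mu$.

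\begin{lemma}\label{hecke}
Let $f\in W$ and $g\in\Sigma$. Suppose $t\in\cO_v$ is a nonunit with $\bar t\neq0$. Then $\int_{t^{-1}\cO_v}f(gx(u))\,du=0$.
\end{lemma}

\begin{proof}
Let $\tau=\mat t001\in\GL(2,F_v)$. Since $\hgt(g\tau^{-1})>\mu$, we have $(T_\tau f)(g\tau^{-1})=0$. For $k=\mat abcd\in\GL(2,\cO_v)$ we compute
$$\hgt(g\tau^{-1}k\tau)=\mu-2\log_q\max(|\bar c\bar t|_v,|\bar d|_v).$$
So $f(g\tau^{-1}k\tau)=0$ unless $d$ is a unit. If $d$ is a unit then $k=x(b/d)k'$ with $k'\in\GL(2,\cO_v)$ lower triangular, and $\tau^{-1}k'\tau\in\GL(2,\cO_v)$. Hence $f(g\tau^{-1}k\tau)=f(gx(t^{-1}b/d))$. The result follows because $b/d$ is equidistributed in $\cO_v$.
\end{proof}

Write $\cO_v=(\OF'/\varpi^n)[[z]]$ with $\OF'$ unramified over $\OF$.

\begin{lemma}\label{local}
Let $1\leq r\leq n$, and let $\chi$ be a nontrivial character of $\bar F_v$ that is trivial on $z^{-1}\bar\cO_v$. Let $\phi$ be a function on $F_v/\cO_v$ with $\phi(u+\varpi^{r-1}b)=\chi(\bar b)\phi(u)$ for all $u,b\in F_v$. If $\phi$ has integral zero over $t^{-1}\cO_v$ for every $t$ as in Lemma \ref{hecke}, then $\phi(0)=0$.
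\end{lemma}

\begin{proof}
Put $A=\cO_v/\varpi^r$, so that $\phi$ is a function on $A[z^{-1}]/A$. Fix a character of $\OF'/\varpi^r$ that is nontrivial on the minimal ideal, and let $\psi_r(u)$ be its value on the coefficient of $z^{-1}$ in $u$. The characters of $A[z^{-1}]/A$ are the maps $u\mapsto\psi_r(cu)$ with $c\in A$. Such a character is trivial on $t^{-1}A$ if and only if $c\in tA$. Those restricting to $\chi$ on $\varpi^{r-1}A[z^{-1}]\cong\bar F_v$ are given by the set $Z$ of all lifts to $A$ of a single element of $\bar\cO_v$. By the assumption on $\chi$, this element is a nonzero nonunit.

Fix $c_0\in Z$ and put $s=c_0^r$. Every $t\in Z$ divides $s$, because $(c_0-t)^r=0$. Expand $\phi$ on the finite group $s^{-1}A/A$. Each character that occurs agrees with $\chi$ on $s^{-1}A\cap\varpi^{r-1}A[z^{-1}]$, so it extends to a character indexed by an element of $Z$. Thus $\phi(u)=\sum_{c\in Z}a_c\psi_r(cu)$ on $s^{-1}A$, the sum being finite.

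For $c,t\in Z$ we have $c\in tA$ if and only if $cA=tA$, since $\bar c=\bar t\neq0$. The average of $\phi$ over $t^{-1}A$ is therefore $\sum_{cA=tA}a_c$. These sums all vanish, and adding them gives $\phi(0)=0$.
\end{proof}

For $r\geq1$ define
$$N_r(R)=\left\{\mat abcd\in\SL(2,R):\ a-1,\,d-1\in\varpi^rR,\ \ b\in\varpi^{r-1}R,\ \ c\in\varpi^{r+1}R\right\}.$$
Over $\tilde R$, conjugation by $\mat\varpi001$ turns $N_r$ into the principal congruence subgroup of level $\varpi^r$, and turns $\cP$ into the group of matrices that are lower triangular modulo $\varpi$. It follows that $N_r(R)$ is normal in $\cP(R)$, and that there is a surjective homomorphism
$$\iota:\mathfrak{sl}_2(\bar R)\to N_r(R)/N_{r+1}(R),\qquad\iota\mat0{\bar b}00=x(\varpi^{r-1}b).$$
It is equivariant when $g=\mat ab{\varpi c}d\in\cP(R)$ acts on the source through $g^\flat=\mat{\bar a}0{\bar c}{\bar d}$. Here $\bar c$ is defined when $n\geq2$. When $n=1$ we take $\bar c=0$; the choice does not affect the action on the target.

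\begin{theorem}\label{rank one}
For every nonzero finite-dimensional Hecke module $W$ we have $\mu=2\mathsf g-2$.
\end{theorem}

\begin{proof}
Choose $f\in W$ nonzero on $\Sigma$. Let $r\geq0$ be minimal such that $f|_\Sigma$ is left invariant under $N_{r+1}(\A)$. Then $r\leq n$ since $N_{n+1}$ is trivial. Also $r\geq1$ by Lemma \ref{hecke}, since $N_1(\A)$ is normal in $\cP(\A)$ and contains $x(\A)$. By minimality there is a nonzero $X\in\mathfrak{sl}_2^*\otimes\Omega$ such that
$$f_X(g)=\int_{\mathfrak{sl}_2(\bar F)\bs\mathfrak{sl}_2(\bar\A)}f(\iota(\xi)g)\,\psi(-\langle X,\xi\rangle)\,d\xi$$
is not identically zero on $\Sigma$. The function $f_X$ is right invariant under $\cP(\OO)$, and it inherits the vanishing in Lemma \ref{hecke}.

Let $P(y)=\langle X,\mat{-y}1{-y^2}y\rangle$. This is a nonzero polynomial with coefficients in $\Omega$. For $g\in\Sigma$ with $g^\flat=\mat a0cd$ we have
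$$f_X(gx(\varpi^{r-1}b))=\psi(\beta(g)\bar b)f_X(g),\qquad\beta(g)=\langle X,\Ad(g^\flat)\mat0100\rangle=\frac ad\,P\Big(\frac ca\Big).$$
Suppose $f_X(g)\neq0$, and consider $\phi(u)=f_X(gx(u))$ on $F_v$. Since $\phi$ is $\cO_v$-invariant, $\beta(g)_v$ has no pole. If $\beta(g)_v$ were nonzero and vanished at $v$, Lemma \ref{local} would give $f_X(g)=0$. Thus
\begin{equation}\label{unit}
\text{for each $v$, either $\beta(g)_v=0$ or $\beta(g)_v$ has order zero.}
\end{equation}

We claim that $P$ is constant. If $n=1$ then $\iota$ kills the lower triangular matrices and this is clear. Let $n\geq2$ and suppose $P$ is not constant. In the field generated over $\bar F$ by a root of $P$, infinitely many places have residue degree one over $\bar F$. So we can find $v$ with $g_v\in\cP(\cO_v)$ and $y\in\cO_v$ such that $P(\bar y)$ vanishes at $v$. Perturbing $y$, we may assume $P(\bar y)\neq0$. Replacing $g_v$ by $\mat10{\varpi y}1$ does not change $f_X(g)$, but it makes $\beta(g)_v=P(\bar y)$. This contradicts (\ref{unit}).

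Hence $P$ is a nonzero differential, and by (\ref{unit}) the divisor of $(a/d)P$ is zero. Taking degrees gives $\mu=\log_q|a/d|=2\mathsf g-2$.
\end{proof}

\section{Hecke-finite functions from \texorpdfstring{$\pi=\cInd_J^{G(\A)}(\chi)$}{compact induction}}

In this section $n=2$, except in Proposition \ref{type A} b). Fix a dominant cocharacter $\lambda$ of the adjoint torus with $m:=\langle\theta,\lambda\rangle\geq2$. Let $MU$ be the standard parabolic subgroup defined by $\lambda$. Let $H\subset G$ be the connected reductive subgroup containing $T$ whose roots are the $\alpha$ with $\langle\alpha,\lambda\rangle\in\{0,\pm m\}$. Let $Q\subset H$ be the parabolic subgroup whose roots are those with $\langle\alpha,\lambda\rangle\in\{0,-m\}$. The group $H$ acts on
$$V=\bigoplus_{\langle\alpha,\lambda\rangle\in\{1,\,1-m\}}\g_\alpha.$$
Note that $H$ contains $x_\theta$ and $Q$ does not.

Let $\cP(R)$ be the preimage of $(MU)(\bar R)$ in $G(R)$. We say that the root element $x_\alpha(\varpi^ea)$ has \emph{level} $\ell=\langle\alpha,\lambda\rangle+me$.

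\begin{lemma}\label{rho}
There is a surjective homomorphism $\rho:\cP(R)\to V(\bar R)\rtimes Q(\bar R)$, functorial in $R$, whose restriction to $M(R)$ is reduction modulo $\varpi$. It sends a root element $x_\alpha(\varpi^ea)$ of level $\ell$ to $x_\alpha(\bar a)\in Q(\bar R)$ if $\ell=0$, to $\bar a\in\g_\alpha(\bar R)$ if $\ell=1$, and to the identity if $\ell\geq2$.
\end{lemma}

\begin{proof}
Define $\cP(\tilde R)$ in the same way. It lies in the big cell $UMU^-$, so it is generated by $M(\tilde R)$ and the root elements of level $\geq0$. Adjoin $\varepsilon$ with $\varepsilon^m=\varpi$. Conjugation by $\lambda(\varepsilon)$ fixes $M$ and sends $x_\alpha(\varpi^ea)$ to $x_\alpha(\varepsilon^\ell a)$, so it maps $\cP(\tilde R)$ into $G(\tilde R[\varepsilon])$. Since $m\geq2$, reduction modulo $\varepsilon^2$ gives a homomorphism
$$\cP(\tilde R)\to G(\bar R[\varepsilon]/\varepsilon^2)=\g(\bar R)\rtimes G(\bar R).$$
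It has the stated values on generators, and hence the stated image. The kernel of $\cP(\tilde R)\to\cP(R)$ is generated by elements of $M(\tilde R)$ congruent to $1$ and by the $x_\alpha(\varpi^2a)$, which have level at least $m$. So the homomorphism descends to $\cP(R)$.
\end{proof}

Put $N(R)=\rho^{-1}(V(\bar R))$. This is a nilpotent group, an extension of $U(\bar R)$ by a vector group, and $N(F)\bs N(\A)$ is compact. For $Y\in V^*\otimes\Omega$ let $Q_Y$ be its stabilizer in $Q(\bar F)$, and define
\begin{eqnarray*}
J_Y&=&\rho^{-1}(V(\bar\A)\rtimes Q_Y),\\
\chi_Y(j)&=&\psi(\langle Y,\xi\rangle)\quad\text{if }\rho(j)=(\xi,s),\\
\pi_Y&=&\cInd_{J_Y}^{G(\A)}(\chi_Y).
\end{eqnarray*}
Thus $\pi_Y$ consists of the smooth functions $\varphi$ on $G(\A)$, compactly supported modulo $J_Y$, with $\varphi(jg)=\chi_Y(j)\varphi(g)$. The character $\chi_Y$ is trivial on $\Gamma_Y=J_Y\cap G(F)$, and $\Gamma_Y\bs J_Y$ is compact. So the Poincar\'e series
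$$(\Theta_Y\varphi)(g)=\sum_{\gamma\in\Gamma_Y\bs G(F)}\varphi(\gamma g)$$
defines a $G(\A)$-map $\Theta_Y:\pi_Y\to\cS$.

Call $X\in V^*\otimes\Omega$ \emph{elliptic} if for every $Y\in H(\bar F)X$ and every nonzero rational cocharacter $\nu$ of $T$, there is a root space $\g_\alpha\subset V$ with $\langle\alpha,\nu\rangle>0$ on which $Y$ is nonzero. This condition plays the part of the cuspidality of the inducing representation in \cite{Co}.

\begin{proposition}\label{embedding}
If $X$ is elliptic, then the maps $\Theta_Y$ give an embedding
$$\bigoplus_{Y\in Q(\bar F)\bs H(\bar F)X}\pi_Y\hookrightarrow\cS_{\rm cusp}.$$
\end{proposition}

\begin{proof}
Let $Y,Y'\in H(\bar F)X$. Let $(D,\eta)$ be either $(N,\chi_{Y'})$, or the unipotent radical of a proper standard parabolic subgroup with $\eta=1$. For $\varphi\in\pi_Y$, unfolding gives the absolutely convergent expression
\begin{equation}\label{unfold}
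\int\limits_{D(F)\bs D(\A)}\Theta_Y\varphi(ug)\overline{\eta(u)}\,du=\sum_{\gamma\in\Gamma_Y\bs G(F)/D(F)}\ \int\limits_{(D(F)\cap\gamma^{-1}\Gamma_Y\gamma)\bs D(\A)}\varphi(\gamma ug)\overline{\eta(u)}\,du.
\end{equation}
Put $R_\gamma=D(\A)\cap\gamma^{-1}J_Y\gamma$. Integrating first over $R_\gamma$, we see that the term for $\gamma$ vanishes unless
\begin{equation}\label{match}
\chi_Y(\gamma u\gamma^{-1})=\eta(u)\quad\text{for all }u\in R_\gamma.
\end{equation}
The group $\cP(F)$ contains $B(F)$ and the kernel of reduction. So the Bruhat decomposition over $\bar F$ gives $\gamma=pwp'$ with $p\in\cP(F)$, $p'\in B(F)$ and $w\in N_G(T)(\Z)$.

Suppose $D$ is the unipotent radical defined by a cocharacter $\nu\neq0$. If (\ref{match}) holds, then $\chi_{p^{-1}Y}$ is trivial on $N(\A)\cap wD(\A)w^{-1}$. This group contains the root elements of level $1$ with $\langle\alpha,w\nu\rangle>0$, which contradicts ellipticity. Hence $\Theta_Y\varphi$ is cuspidal.

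Suppose $D=N$. Then (\ref{match}) implies $\chi_{p^{-1}Y}(wuw^{-1})=\chi_{p'Y'}(u)$ whenever $u$ and $wuw^{-1}$ lie in $N(\A)$. Put $\nu=w^{-1}\lambda-\lambda$. If $u=x_\alpha(\varpi^ea)$ has level $1$ and $\langle\alpha,\nu\rangle>0$, then $wuw^{-1}$ has level at least $2$, so $\chi_{p'Y'}(u)=1$. Ellipticity forces $\nu=0$. Thus $w\in M$ and $\gamma\in\cP(F)$, and (\ref{match}) says that $\gamma Y'=Y$.

It follows that (\ref{unfold}) is zero if $Y'\notin Q(\bar F)Y$, and that it equals $\varphi(g)$ if $Y'=Y$ and $N(F)\bs N(\A)$ has volume $1$. This proves injectivity.
\end{proof}

\subsection{Determination of \texorpdfstring{$\Supp(\pi_Y)$}{the support}}

For $g\in G(\A)$ put $[g]=J_YgK$ and $R_g=J_Y\cap gKg^{-1}$, and let $\Supp(\pi_Y)$ be the set of $[g]$ such that $\chi_Y$ is trivial on $R_g$. Each such double coset supports exactly one $K$-fixed vector, up to scalars, and the others support none. Hence $\dim\pi_Y^K=|\Supp(\pi_Y)|$.

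\begin{lemma}\label{support}
a) There is a bijection
$$\Supp(\pi_Y)\cong Q_Y\bs\{b\in Q(\bar\A):b^{-1}Y\text{ is integral}\}/Q(\bar\OO).$$

b) Suppose that for every compact $\mathcal B\subset V^*\otimes\Omega_{\bar\A}$, the set of $b\in Q(\bar\A)$ with $b^{-1}Y\in\mathcal B$ is compact modulo $Q_Y$. Then $\pi_Y$ is admissible.
\end{lemma}

\begin{proof}
a) The Iwasawa decomposition gives $G(\A)=\cP(\A)K$, and $\cP(\A)\cap K=\cP(\OO)$. Since $J_Y\supset N(\A)$, Lemma \ref{rho} identifies $J_Y\bs G(\A)/K$ with $Q_Y\bs Q(\bar\A)/Q(\bar\OO)$. Choose a representative $g\in\cP(\A)$ with $\rho(g)=(0,b)$. Then
$$\rho(R_g)=bV(\bar\OO)\rtimes\left(Q_Y\cap bQ(\bar\OO)b^{-1}\right).$$
So $\chi_Y$ is trivial on $R_g$ exactly when $Y$ annihilates $bV(\bar\OO)$.

b) Let $K'$ be an open normal subgroup of $K$. Then $\rho(N(\A)\cap K')$ is open in $V(\bar\A)$, so its annihilator $\mathcal B$ is compact. If a $K'$-fixed vector is nonzero somewhere on $[g]$, then $\chi_Y$ is trivial on $g(N(\A)\cap K')g^{-1}$, and so $b^{-1}Y\in\mathcal B$. This leaves finitely many $[g]$, each a finite union of $(J_Y,K')$ double cosets.
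\end{proof}

\subsection{Counting double cosets}

For $X\in V^*\otimes\Omega$ and $y\in\bar F$ put $Y_y=x_\theta(y)X$. Let $\mathcal Y$ be a set of representatives, chosen among the $Y_y$, for the $Q(\bar F)$-orbits of these elements.

\begin{proposition}\label{infinite}
If $X$ is integral, then $\sum_{Y\in\mathcal Y}\dim\pi_Y^K=\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{support} a), the sum counts the pairs $(Y,b)\in Q(\bar F)\mathcal Y\times Q(\bar\A)$ with $b^{-1}Y$ integral, modulo $Q(\bar F)$ on the left and $Q(\bar\OO)$ on the right. Let $\delta$ be the determinant of the action of $Q$ on the Lie algebra of its unipotent radical. By the product formula, $|\delta(b)|$ depends only on the class of $(Y,b)$.

The Iwasawa decomposition in the $\SL(2)$ attached to $\theta$ gives $x_\theta(y)=b_yk_y$, where $k_y\in H(\bar\OO)$ and
$$b_y\in x_{-\theta}(\bar\A)\,\theta^\vee(t)\subset Q(\bar\A),\qquad|t|=\prod_v\max(1,|y|_v).$$
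Then $b_y^{-1}Y_y=k_yX$ is integral. Moreover $|\delta(b_y)|=|t|^\kappa$, where $\kappa$ is the sum of $\langle\alpha,\theta^\vee\rangle$ over the roots with $\langle\alpha,\lambda\rangle=-m$. Since $\theta^\vee$ is dominant, $\kappa\leq-2$. As $|t|$ is unbounded for $y\in\bar F$, the pairs $(Y_y,b_y)$ lie in infinitely many classes.
\end{proof}

It remains to arrange that each term of this sum is finite. Call $X$ \emph{rigid} if there is an anisotropic $\Fq$-torus $S\subset M$, possibly trivial, which fixes $X$, commutes with $x_\theta$, and is such that
$$(S\bs H)_{\bar F}\to V^*\otimes\Omega,\qquad h\mapsto h^{-1}X,$$
is a finite morphism of $\bar F$-varieties.

\begin{proposition}\label{finite}
If $X$ is rigid, then $X$ is elliptic and $\pi_{Y_y}$ is admissible for all $y\in\bar F$.
\end{proposition}

\begin{proof}
Put $Z=S\bs H$. The torus $S$ remains anisotropic over $\bar F$, since $\Fq$ is the full constant field. Suppose $Y=h^{-1}X$, with $h\in H(\bar F)$, vanishes on all $\g_\alpha\subset V$ with $\langle\alpha,\nu\rangle>0$. We may assume $\nu$ is integral. Then $\nu(s)Y$ has a limit as $s\to0$. By finiteness, the curve $s\mapsto Sh\nu(s)^{-1}$ has a limit in $Z(\bar F)$, and this point is fixed by $\nu$. But $S$ is commutative, so the stabilizer of any point of $Z(\bar F)$ is isomorphic to $S_{\bar F}$. Hence $\nu=0$, and $X$ is elliptic.

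The coordinate functions on the affine variety $Z$ satisfy monic equations over the ring of polynomials on $V^*$ with coefficients in $\bar F$. So the map $Z(\bar\A)\to V^*\otimes\Omega_{\bar\A}$ is proper. The orbits of $H(\bar F_v)$ on $Z(\bar F_v)$ are open because $H\to Z$ is smooth. Also $H(\bar\cO_v)\to Z(\bar\cO_v)$ is onto, by Lang's theorem and Hensel's lemma. Therefore $S(\bar\A)\bs H(\bar\A)$ is an open and closed subspace of $Z(\bar\A)$. Finally, $S(\bar F)\bs S(\bar\A)$ is compact. So for each compact $\mathcal B$ there is a compact $\mathcal B'\subset H(\bar\A)$ with
$$\{h\in H(\bar\A):h^{-1}X\in\mathcal B\}\subset S(\bar F)\mathcal B'.$$
If $b\in Q(\bar\A)$ and $b^{-1}Y_y\in\mathcal B$, it follows that $b\in x_\theta(y)S(\bar F)\mathcal B'=S(\bar F)x_\theta(y)\mathcal B'$. Since $S(\bar F)\subset Q_{Y_y}$, Lemma \ref{support} b) applies.
\end{proof}

\subsection{Invariant theory computations}

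Suppose $G$ is not of type $A$ or $C$. Take $\lambda$ to be the fundamental coweight indexed by $j$ in Table \ref{table}, with Bourbaki's numbering. Then $m$ is the coefficient of $\alpha_j$ in $\theta$, and the diagram of $H$ is obtained from the affine diagram by deleting the node $j$.

We use two known facts. The first concerns the $\Z/m$-grading of $\g_\C$ defined by $\lambda$, whose piece of degree $-1$ is identified with $V_\C^*$ by the Killing form. In every row of Table \ref{table} except the last, this grading is stable \cite{RLYG}. That is, $V_\C^*$ contains regular semisimple elements of $\g_\C$, and each of them has a closed $H$-orbit and a finite stabilizer. (The rows with $m=2$ are the symmetric pairs of the split real forms.) The second is the Hilbert--Mumford criterion \cite[Chapter 2]{MFK}. Over an algebraically closed field, the orbit map of a vector $X$ under a reductive group is finite if and only if $\lim_{s\to0}\nu(s)X$ exists for no nontrivial cocharacter $\nu$.

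\begin{lemma}\label{disc}
In every row of Table \ref{table} except the last, there is a homogeneous polynomial $\Delta$ of degree $|\Phi|$ on $V^*_\Z$, nonzero modulo every prime, with the following property. Over any field, if $\Delta(X)\neq0$ then the orbit map $H\to V^*$ of $X$ is finite.
\end{lemma}

\begin{proof}
We follow \cite{FR}. Restrict the discriminant of $\g$ to $V^*$, and scale it to a primitive polynomial $\Delta$ over $\Z$. For a nontrivial cocharacter $\nu$ of $T$, let $V^*_{\nu\geq0}$ be the sum of the weight spaces of nonnegative weight. Over $\C$, the polynomial $\Delta$ is $H$-invariant and vanishes on each $V^*_{\nu\geq0}$. Both statements are polynomial identities, so they hold over $\Z$ and hence over every field. Over an algebraically closed field, every cocharacter of $H$ is conjugate to one of $T$. The Hilbert--Mumford criterion now gives the result.
\end{proof}

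\begin{proposition}\label{exist}
If $G$ is not of type $A$ or $C$ and $q^{\mathsf g}>|\Phi|$, then there is a rigid integral $X\in V^*\otimes\Omega$.
\end{proposition}

\begin{proof}
There are $q^{\mathsf g}$ regular differentials on $\bar{\mathcal C}$. So a nonzero homogeneous polynomial of degree less than $q^{\mathsf g}$ cannot vanish at every vector whose coordinates are regular differentials. Applied to $\Delta$, this proves the proposition with $S=1$, except in type $D_r$ with $r=2j+1$.

In that case we may assume $G=\SO(2r)$, since rigidity is unaffected by central isogenies. Then $H=\SO(\Lambda_1)\times\SO(\Lambda_2)$ and $V^*=\Hom(\Lambda_1,\Lambda_2)$, for split quadratic spaces over $\Fq$ of dimensions $2j$ and $2j+2$. The first factor contains $x_\theta$, and the second lies in $M$. Write $\Lambda_2=\Lambda_2'\perp\Lambda_0$ with $\Lambda_0$ an anisotropic plane, and put $S=\SO(\Lambda_0)$.

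Over the algebraic closure, the action of $H'=\SO(\Lambda_1)\times\SO(\Lambda_2')$ on $\Hom(\Lambda_1,\Lambda_2')$ is the one in Table \ref{table} for $D_{r-1}$. Let $\Delta'$ be its polynomial from Lemma \ref{disc}. The degree of $\Delta'\cdot\det$ is $(r-1)(2r-3)<|\Phi|$. So there is an integral $X\in\Hom(\Lambda_1,\Lambda_2')\otimes\Omega$ which is invertible and has finite orbit map under $H'$. It is fixed by $S$.

We check the valuative criterion for $S\bs H\to V^*$, after trivializing $\Omega$. Let $\cO\supset\bar F$ be a valuation ring with algebraically closed fraction field $L$. Suppose $(h_1,h_2)\in H(L)$ and $X'=h_2^{-1}Xh_1$ has entries in $\cO$. The quadratic forms on $\Lambda_1$ pulled back by $X'$ and by $X$ have the same discriminant, which is a unit. So $X'(\Lambda_1\otimes\cO)$ is a nondegenerate submodule of $\Lambda_2\otimes\cO$. It and its orthogonal complement are split, because $\cO$ is strictly henselian. Multiplying $h_2$ on the right by an element of $\SO(\Lambda_2)(\cO)$, we may therefore assume that $h_2$ preserves $\Lambda_2'\otimes L$. Multiplying by a product of two integral reflections if necessary, we may assume $(h_1,h_2)\in S(L)H'(L)$. The finiteness of the orbit map under $H'$ then gives $(h_1,h_2)\in S(L)H'(\cO)$. So the morphism is proper, and it is finite because it is affine.
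\end{proof}

Elliptic elements also exist in type $A$, where they produce cuspidal functions.

\begin{proposition}\label{type A}
Let $\mathsf g\geq1$. The space $\cS^K_{\rm cusp}$ is infinite-dimensional in the following cases.

a) $G=\PGL(2j)$ with $j\geq2$, and $n=2$.

b) $G=\PGL(2)$, $q$ is odd, and $n=3$.
\end{proposition}

\begin{proof}
Fix a regular differential $\omega\neq0$.

a) Take $\lambda=(2,1,\dots,1,0,\dots,0)$ with $j$ entries equal to $1$, so that $m=2$. The trace form identifies $V^*$ with the odd endomorphisms of a $\Z/2$-graded space whose two pieces have dimension $j$. Let $X=\mat01A0\omega$, where $A\in\GL(j,\Fq)$ has irreducible characteristic polynomial. Then $X$ preserves no proper nonzero graded subspace over $\bar F$, so it is elliptic. Apply Propositions \ref{embedding} and \ref{infinite}.

b) Use the groups $\cP$ and $N=N_1$ of section 3, viewed in $\PGL(2)$. Put $H=\PGL(2)$, $V=\mathfrak{sl}_2$, $\lambda=\theta^\vee/2$ and $m=1$, and let $Q$ be the lower triangular subgroup. Since $q$ is odd, $g\mapsto g^\flat$ identifies $\cP(R)/N(R)$ with $Q(\bar R)$. Since $n=3$, the map $\iota$ is an isomorphism. This gives a $Q$-equivariant surjection $N(R)\to V(\bar R)$, which acts on root elements of positive level as in Lemma \ref{rho}.

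Let $X=A\omega$, where $A\in\mathfrak{sl}_2(\Fq)\cong V^*$ has irreducible characteristic polynomial. Every $Y\in H(\bar F)X$ is nonzero on both root spaces, so $X$ is elliptic. The stabilizer of $Y$ is an anisotropic torus, so $Q_Y=1$, and we put $J_Y=N(\A)$. The splitting in Lemma \ref{rho} was needed only to handle $Q_Y$. Hence the proofs of Proposition \ref{embedding}, Lemma \ref{support} a) and Proposition \ref{infinite} apply with these definitions.
\end{proof}

\section{Main result}

We return to arbitrary $n$. Recall that $B_2=C_2$ and $D_3=A_3$.

\begin{theorem}\label{main}
Let $\mathcal C$ be a smooth proper curve over $\OF/\varpi^n$ whose special fiber is geometrically connected of genus $\mathsf g$ over $\Fq$, and let $G$ be a split simple group.

a) Suppose $G$ is not of type $A$ or $C$, that $n\geq2$, and that $q^{\mathsf g}>|\Phi|$. Then $\cS_{\rm cusp}$ contains a direct sum of infinitely many admissible representations of $G(\A)$, each having a nonzero $K$-fixed vector. In particular,
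$$\dim\left(\cS^K_{\rm fin}\cap\cS^K_{\rm cusp}\right)=\infty.$$

b) Suppose $G=\PGL(2)$. Then $\dim\cS^K_{\rm fin}<\infty$ for all $n$ and $q$. Every Hecke-finite function is supported on bundles of instability at most $2\mathsf g-2$, and every nonzero finite-dimensional Hecke module attains this bound.

c) Suppose $\mathsf g\geq1$. Then $\dim\cS^K_{\rm cusp}=\infty$ if $G=\PGL(2)$ with $q$ odd and $n\geq3$, or if $G=\PGL(2j)$ with $j\geq2$ and $n\geq2$.
\end{theorem}

\begin{proof}
Let $n'\leq n$. Reduction modulo $\varpi^{n'}$ is surjective on $G(\A)$, $G(F)$ and $K$, and it is proper on $G(F)\bs G(\A)$. So pullback embeds the space $\cS$ of the reduced-length curve in that of $\mathcal C$, preserving cuspidality, admissibility and $K$-invariance. It therefore suffices to prove a) and c) for the smallest stated $n$. Part c) is then Proposition \ref{type A}.

For a), take $X$ from Proposition \ref{exist}. By Propositions \ref{finite} and \ref{embedding}, the $\pi_Y$ with $Y\in\mathcal Y$ are admissible and their direct sum embeds in $\cS_{\rm cusp}$. By Proposition \ref{infinite}, infinitely many of them have $\pi_Y^K\neq0$. Each $\Theta_Y(\pi_Y^K)$ is a finite-dimensional Hecke module.

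For b), the support statement is Theorem \ref{rank one}. There are finitely many $\PGL(2)$-bundles on $\bar{\mathcal C}$ of bounded instability, and each has finitely many lifts to $\mathcal C$.
\end{proof}

\begin{corollary}
Let $G$ be of type $G_2$ and let $n\geq2$. The Hecke-finite functions form an infinite-dimensional space for every curve of genus $\mathsf g\geq4$, and for every curve of positive genus when $q\geq13$.
\end{corollary}

\begin{remark}
The finite-dimensionality of $\cS^K_{\rm fin}$ in types $A$ and $C$ is not decided here, apart from $\PGL(2)$. Parts b) and c) show that cuspidal functions need not be Hecke-finite, so a proof for those types cannot rest on the vanishing of constant terms alone.
\end{remark}

\begin{table}[h!]
\begin{center}
\caption{Inducing data, with $H$ given up to isogeny}\label{table}
\vspace{1ex}
\begin{tabular}{c|c|c|c|c|c}
$G$&$j$&$m$&$H$&$\dim V$&$\dim S$\\\hline
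$G_2$&2&2&$\SL(2)\times\SL(2)$&8&0\\
$F_4$&1&2&$\SL(2)\times{\rm Sp}(6)$&28&0\\
$E_6$&4&3&$\SL(3)^3$&27&0\\
$E_7$&2&2&$\SL(8)$&70&0\\
$E_8$&1&2&${\rm Spin}(16)$&128&0\\
$B_r$, $r\geq3$&$\lceil r/2\rceil$&2&$\SO(r)\times\SO(r+1)$&$r(r+1)$&0\\
$D_r$, $r\geq4$ even&$r/2$&2&$\SO(r)\times\SO(r)$&$r^2$&0\\
$D_r$, $r\geq5$ odd&$(r-1)/2$&2&$\SO(r-1)\times\SO(r+1)$&$r^2-1$&1
\end{tabular}
\end{center}
\end{table}

\begin{thebibliography}{99}
\bibitem{BK} A. Braverman and D. Kazhdan, \emph{Automorphic functions on moduli spaces of bundles on curves over local fields: a survey}, Proceedings of the ICM 2022, EMS Press, 2023.
\bibitem{BKP} A. Braverman, D. Kazhdan and A. Polishchuk, \emph{Automorphic functions for nilpotent extensions of curves over finite fields}, arXiv:2303.16259.
\bibitem{Co} J. Cohen, \emph{Klingen vectors for depth zero supercuspidals of ${\rm GSp}(4)$}, arXiv preprint, October 2023.
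\bibitem{FR} J. Fintzen and B. Romano, \emph{Stable vectors in Moy--Prasad filtrations}, Compos. Math. 153 (2017), 358--372.
\bibitem{Ha} G. Harder, \emph{Chevalley groups over function fields and automorphic forms}, Ann. of Math. 100 (1974), 249--306.
\bibitem{MP} A. Moy and G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994), 393--408.
\bibitem{MFK} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric Invariant Theory}, third edition, Springer, 1994.
\bibitem{RLYG} M. Reeder, P. Levy, J.-K. Yu and B. Gross, \emph{Gradings of positive rank on simple Lie algebras}, Transform. Groups 17 (2012), 1123--1190.
\bibitem{RY} M. Reeder and J.-K. Yu, \emph{Epipelagic representations and invariant theory}, J. Amer. Math. Soc. 27 (2014), 437--477.
\bibitem{Wo} K. F. Wong, \emph{Automorphic functions for square-zero extensions of curves over finite fields}, arXiv:2608.02514.
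\end{thebibliography}

\end{document}
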